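\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}

\title{Momentogenesis by an Arbitrary Vortex Core:\\ Exact Sum Rule and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chiral anomaly fixes the force on a moving vortex in a Fermi superfluid when the levels in the core overlap. We show that it constrains this force at any level width. The core fermions are coupled to a heat bath which reproduces the relaxation-time approximation, and are treated quantum mechanically, without assuming axial symmetry or equidistant levels. For a monotonic anomalous branch on a circular Fermi line, the transverse force is given by the area of a polygon inscribed in this line, and the friction by the sum of the squares of its sides. This determines the exact convex region of allowed forces, which we find for any number of branches. For one branch the transverse force lies between zero and its anomaly value, and the direction-averaged viscosity never exceeds $9\hbar/4$ times the particle density. The constant is the best possible. Without monotonicity, the transverse force at each energy is an integer multiple of the anomaly value, up to an error bounded by the friction. For a linear branch we solve the problem on a Fermi line of any shape, and show that the superclean $d$-wave viscosity of Kopnin and Volovik is the largest allowed by central symmetry.
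\end{abstract}

\section{INTRODUCTION}

A vortex moving through a Fermi superfluid exchanges momentum with the heat bath by pumping fermions along the anomalous branch of its core spectrum. Volovik \cite{Volovik1997} described this ``momentogenesis'' as the counterpart of baryon production by cosmic strings, and it was observed in rotating $^3$He \cite{Bevan}. The anomaly gives the rate of the process when the branch can be regarded as continuous. Here we find what remains of this universality when the levels are discrete and the core is arbitrary.

\subsection{Spectral-Flow Force.}

Let ${\bf u}={\bf v}_n-{\bf v}_L$ be the velocity of the bath relative to the vortex. The core fermions produce the force per unit length
$$
{\bf F}_{sf}=\pi\hbar C_0\left[c_\perp\,\hat{\bf z}\times{\bf u}+c_\parallel\,{\bf u}\right],\qquad C_0={k_F^3\over 3\pi^2}~.
\eqno(1.1.1)
$$
The anomaly value is $c_\perp=N_v$, $c_\parallel=0$, where $N_v$ is the winding number \cite{Volovik1997,Volovik1993}. For an axisymmetric vortex with $N_v=1$, minigap $\hbar\omega_0$ and relaxation time $\tau$, Kopnin and Kravtsov \cite{KK} obtained
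$$
c_\perp={1\over 1+\omega_0^2\tau^2}~,\qquad c_\parallel={\omega_0\tau\over 1+\omega_0^2\tau^2}~.
\eqno(1.1.2)
$$
Stone \cite{Stone} related this formula to the spectral flow through a kinetic equation. It is still the formula with which experiments are compared \cite{Kopnin2002,Grani}.

\subsection{Cores without Axial Symmetry.}

In the $(c_\perp,c_\parallel)$ plane Eq.~(1.1.2) is a semicircle, with $c_\parallel\le 1/2$. This curve is not universal. Kopnin and Volovik \cite{KV} and Makhlin \cite{Makhlin} solved the kinetic equation with an angle-dependent minigap, and found $c_\perp=c_\parallel=2/\pi$ for a superclean $d$-wave vortex. Makhlin also derived the result from the density matrix. These solutions describe one branch at temperatures above the level spacing. Real cores can have several branches coupled by tunnelling, as in the double-core vortex of $^3$He-B \cite{Silaev}, or a few unequally spaced levels \cite{Grani}. We know of no earlier result that gives the possible values of the force for a general core.

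\subsection{Polygon Law.}

Our main result holds in the model defined in Sec.~2. If the core has $N$ anomalous branches and its spectrum is monotonic, then at each energy and each $p_z$ there are angles $x_a\in[0,2\pi]$ such that
$$
c_\perp={1\over2\pi}\sum_a\sin x_a~,\qquad
c_\parallel={1\over2\pi}\sum_a(1-\cos x_a)~,\qquad
\sum_a x_a=2\pi N~.
\eqno(1.3.1)
$$
The last equality expresses the anomaly, and it is exact at any level width. When all the angles are small it gives $c_\perp=N$, the result of Ref.~\cite{Volovik1997}. In general it gives sharp bounds on both forces (Sec.~3.3). For cores that are not monotonic it is replaced by a quantization law (Sec.~3.4).

The tools are borrowed from other problems. We describe relaxation by a reservoir, following B\"uttiker \cite{Buttiker}, and express forces through a scattering matrix, as is done for mesoscopic conductors \cite{Bode}. With axial symmetry, the first two sums in Eq.~(1.3.1) reduce to the familiar partial-wave cross sections, with $x_a/2$ the differences of neighbouring phase shifts \cite{Cleary}. Without it, the $x_a$ are the eigenphases of a commutator of two unitary operators. The sum of the principal eigenphases of such a commutator defines the Bott index of Exel and Loring \cite{EL}, which is used in the theory of the quantum Hall effect \cite{HL,Toniolo}. The related determinant identity goes back to Kitaev \cite{Kitaev}. The properties of this commutator that we need are derived below.

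\section{MOMENTOGENESIS BY AN ARBITRARY CORE}

\subsection{Fermions in the Core.}

As in Refs.~\cite{Volovik1997,Stone,KV}, we keep only the anomalous branches and place the momenta on the Fermi surface. This is appropriate when $T,\hbar/\tau\ll\Delta\ll E_F$. At fixed $p_z$ the momenta lie on a Fermi line ${\bf p}(\theta)$, $0\le\theta<2\pi$. We take it to be a smooth simple closed curve, traversed clockwise, with $\partial_\theta{\bf p}\ne0$. For a circle, ${\bf p}=p_\perp(\cos\theta,-\sin\theta)$.

A core state is a wave function $\psi(\theta)$ with finitely many components. Let $H$ be the Hamiltonian in the frame of the vortex, and define
$$
U=e^{i\theta}~,\qquad V=H-UHU^\dagger~.
\eqno(2.1.1)
$$
Since $U$ shifts the angular momentum by one unit, $V$ is the operator of the minigap. For the Caroli--de Gennes--Matricon branch, $H=\hbar\omega_0(-i\partial_\theta+1/2)$ and $V=\hbar\omega_0$. We make two assumptions:
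\begin{itemize}
\item[(i)] $H$ is self-adjoint with a Hilbert--Schmidt resolvent, and its levels $E_n$ extend to $+\infty$ and $-\infty$;
\item[(ii)] $U$ maps the domain of $H$ onto itself, and $V$ is bounded.
\end{itemize}
Thus the branches are continued beyond the bulk gap, as usual. The results hold for every continuation satisfying (i) and (ii).

The family $H-sV$, $0\le s\le1$, connects two operators with the same spectrum. If its levels are labelled continuously and in nondecreasing order, then
$$
E_n(s=1)=E_{n-N}(s=0)~.
\eqno(2.1.2)
$$
This defines the spectral flow $N$, the net number of anomalous branches. By the index theorem \cite{Volovik1993}, $N=N_v$ for singlet pairing described by one Nambu block. If both spin projections are included, as they must be in $^3$He-B, then $N=2N_v$ and the force carries a factor $1/2$ against double counting. We restore this factor only where indicated.

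We call the core {\it monotonic} if $V\ge0$. Quasiclassically this means that on every branch the energy changes in the same direction with the impact parameter. An example is
$$
H={\hbar\over2}\{\hat\omega(\theta),-i\partial_\theta\}+\hat E(\theta)~,
\eqno(2.1.3)
$$
with any smooth positive definite matrix $\hat\omega$ and any bounded Hermitian matrix $\hat E$; here $V=\hbar\hat\omega$. The matrix $\hat E$ can describe the splitting of the branches, the tunnelling between them, and the Doppler shift ${\bf p}\cdot({\bf v}_s-{\bf v}_L)$.

\subsection{Heat Bath.}

Each core state with momentum ${\bf p}(\theta)$ is coupled to a continuum of bath fermions with the same momentum and a flat density of states. The coupling gives the width $\Gamma(\theta)=\hbar/\tau(\theta)$. It may be a matrix, with $0<\Gamma_{\min}\le\Gamma(\theta)\le\Gamma_{\max}$. Since the coupling conserves momentum, $[\Gamma,U]=0$. In Sec.~4.1 we check that this bath reproduces the kinetic equation of Refs.~\cite{Stone,KV,Makhlin}.

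At energy $\epsilon$ the incoming and outgoing bath amplitudes obey
$$
(\epsilon-H+i\Gamma/2)\,\psi=\Gamma^{1/2}a_{in}~,\qquad a_{out}=a_{in}-i\Gamma^{1/2}\psi~.
\eqno(2.2.1)
$$
Hence $a_{out}=Sa_{in}$, with the unitary operator
$$
S=1+t={X+i\over X-i}~,\qquad X=2\Gamma^{-1/2}(H-\epsilon)\Gamma^{-1/2}~.
\eqno(2.2.2)
$$
By (i) and the resolvent identity, $t=2i(X-i)^{-1}$ is a Hilbert--Schmidt operator. The probability density for entering the core at $\theta'$ and leaving it at $\theta$,
$$
\mu(\theta,\theta')=\tr\, t(\theta,\theta')\,t(\theta,\theta')^\dagger~,
\eqno(2.2.3)
$$
is therefore integrable. Below $\int\mu\ldots$ means integration over both angles, and ${\bf p}'={\bf p}(\theta')$. Unitarity gives $tt^\dagger=t^\dagger t$, so that for any bounded function $\chi$
$$
\int\mu\,[\chi(\theta)-\chi(\theta')]=0~.
\eqno(2.2.4)
$$

\subsection{Transverse Force and Friction.}

The incoming fermions are in equilibrium with the moving bath and have the Fermi distribution $f(\epsilon-{\bf p}'\cdot{\bf u})$. Each of them leaves the momentum ${\bf p}'-{\bf p}$ with the vortex. The force from one value of $p_z$ is
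$$
{\bf F}=\int{d\epsilon\over2\pi\hbar}\int\mu\,({\bf p}'-{\bf p})\,f(\epsilon-{\bf p}'\cdot{\bf u})~.
\eqno(2.3.1)
$$
It vanishes at ${\bf u}=0$ by Eq.~(2.2.4). The linear term contains the tensor $K_{ij}=\int\mu\,(p'-p)_i\,p'_j$. Separating its antisymmetric and symmetric parts, and using Eq.~(2.2.4) with $\chi=p_ip_j$, we get
$$
{\bf F}=\int{d\epsilon\over2\pi\hbar}\left(-{\partial f\over\partial\epsilon}\right)
\left[{\cal A}\,\hat{\bf z}\times{\bf u}+\hat\eta\,{\bf u}\right],
\eqno(2.3.2)
$$
$$
{\cal A}={1\over2}\int\mu\,({\bf p}\times{\bf p}')_z~,\qquad
\eta_{ij}={1\over2}\int\mu\,(p-p')_i\,(p-p')_j~.
\eqno(2.3.3)
$$
Now define
$$
c_\perp={1\over2\pi}\int\mu\,\sin(\theta-\theta')~,\qquad
c_\parallel={1\over2\pi}\int\mu\,[1-\cos(\theta-\theta')]~.
\eqno(2.3.4)
$$
On a circular Fermi line, ${\cal A}=\pi p_\perp^2c_\perp$ and ${1\over2}\tr\hat\eta=\pi p_\perp^2c_\parallel$. Integration with $dp_z/2\pi\hbar$ over a Fermi sphere then gives Eq.~(1.1.1). Its coefficients are the averages of (2.3.4) with the positive normalized weight
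$$
\left(-{\partial f\over\partial\epsilon}\right)d\epsilon\;{3(p_F^2-p_z^2)\over4p_F^3}\,dp_z~.
\eqno(2.3.5)
$$
If the friction is anisotropic, $c_\parallel$ is its mean over the directions of ${\bf u}$.

\section{TOPOLOGY OF THE MOMENTUM TRANSFER}

\subsection{Anomaly and Scattering Matrix.}

The change of the momentum direction in one passage through the core is described by the unitary operator
$$
W=USU^\dagger S^\dagger~.
\eqno(3.1.1)
$$
We connect $W$ with the identity by following the spectral flow. Put
$$
Q=2\Gamma^{-1/2}V\Gamma^{-1/2},\quad X_s=X-sQ,\quad S_s={X_s+i\over X_s-i},\quad W_s=S_sS^\dagger .
\eqno(3.1.2)
$$
Since $[\Gamma,U]=0$, we have $X_1=UXU^\dagger$. Thus $W_0=1$ and $W_1=W$. Differentiation of the resolvent gives
$$
\partial_sW_s=iY_sW_s~,\qquad Y_s=2(X_s-i)^{-1}Q\,(X_s+i)^{-1}~.
\eqno(3.1.3)
$$
The Hermitian operator $Y_s$ contains two Hilbert--Schmidt factors. It is therefore of trace class and continuous in the trace norm, and the same holds for $W_s-1$. For a monotonic core $Y_s\ge0$.

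Let $\xi_n(s)$ be the ordered eigenvalues of $X_s$. They extend to $\pm\infty$, because $X_s$, like $H-sV-\epsilon$, has a compact resolvent and infinite-dimensional positive and negative subspaces. The spectra at the two ends coincide, so $\xi_n(1)=\xi_{n-N'}(0)$ with some integer $N'$. The Hellmann--Feynman formula gives $\Tr Y_s=-2\sum_n\partial_s\xi_n/(1+\xi_n^2)$ for almost all $s$. This series converges uniformly, since $|\partial_s\xi_n|\le\|Q\|$. Its integral telescopes:
$$
\int_0^1ds\,\Tr Y_s=2\sum_n\left[\arctan\xi_n(0)-\arctan\xi_{n-N'}(0)\right]=2\pi N'~.
$$
The left side changes continuously when $\Gamma$ is deformed linearly into a positive constant, so $N'$ does not change. For constant $\Gamma$ we have $N'=N$ by Eq.~(2.1.2). Since $\partial_s\ln\det W_s=i\Tr Y_s$, we obtain
$$
\int_0^1ds\,\Tr Y_s=2\pi N~,\qquad \det W=1~.
\eqno(3.1.4)
$$

To relate $W$ to the force, write $W-1=(UtU^\dagger-t)(1+t^\dagger)$. The first factor equals $S_1-S_0$ and is of trace class. Its trace is zero: in the basis $e^{il\theta}$ the sum of its diagonal elements telescopes, and the diagonal elements of $t$ tend to zero. What remains is
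$$
\Tr(W-1)=\Tr(UtU^\dagger t^\dagger-tt^\dagger)=\int\mu\,[e^{i(\theta-\theta')}-1]=2\pi(ic_\perp-c_\parallel)~.
\eqno(3.1.5)
$$
If $e^{ix_a}$ are the eigenvalues of $W$, this gives the first two formulae of Eq.~(1.3.1), for any core.

\subsection{Sum Rule for Monotonic Core.}

Let $V\ge0$ and choose $0\le x_a<2\pi$. We show that $\sum_ax_a\le2\pi N$.

Take a smooth periodic function $b(x)\ge0$ with unit integral over the period, supported inside $(2\pi-\delta,2\pi)$, and put
$$
h(x)=\int_0^xdy\,[1-2\pi b(y)]=\sum_kh_k\,(e^{ikx}-1)~.
$$
This function is smooth and periodic, and $h'\le1$. It equals $x$ on $[0,2\pi-\delta]$ and is not less than $x-2\pi$ on the rest of the period. The sum of $h$ over the eigenphases of $W_s$ is $\sum_kh_k\Tr(W_s^k-1)$. By Eq.~(3.1.3) its derivative is
$$
\Tr\Big(Y_s\sum_k ikh_kW_s^k\Big)\le\Tr Y_s~.
\eqno(3.2.1)
$$
The inequality holds because $Y_s\ge0$, while the second factor is a Hermitian operator whose eigenvalues are values of $h'$. Integrating over $s$ and using Eq.~(3.1.4), we find
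$$
\sum_{x_a\le2\pi-\delta}x_a-\sum_{x_a>2\pi-\delta}(2\pi-x_a)\le2\pi N~.
\eqno(3.2.2)
$$
The second sum tends to zero with $\delta$, because $W-1$ is of trace class. Hence $\sum_ax_a\le2\pi N$.

Since $\det W=1$, this sum is a multiple of $2\pi$. If it is less than $2\pi N$, we append angles equal to $2\pi$, which contribute to neither force. This completes the proof of Eq.~(1.3.1).

For $N=1$ the $x_a$ can be laid out as the central angles of a convex polygon inscribed in the Fermi circle, possibly with infinitely many sides. Then
$$
c_\perp={\hbox{area of the polygon}\over\pi p_\perp^2}~,\qquad
c_\parallel={\hbox{sum of the squares of its sides}\over4\pi p_\perp^2}~.
\eqno(3.2.3)
$$
For unsuppressed spectral flow the polygon fills the disc. When the flow is blocked it shrinks to a point.

\subsection{Allowed Values of the Forces.}

For $N\ge1$ let ${\cal P}_N$ be the closed convex hull of the points
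$$
P_{n,m}={n\over2\pi}\left(\sin{2\pi m\over n}\,,\;1-\cos{2\pi m\over n}\right),\qquad 1\le m\le N,\quad n\ge m~.
\eqno(3.3.1)
$$
They correspond to regular polygons with $n$ sides which wind $m$ times around the circle.

{\it For every monotonic core, $(c_\perp,c_\parallel)$ belongs to ${\cal P}_N$, at any temperature and any level width. No smaller closed convex set has this property.}

Averaging with the weight (2.3.5) cannot lead out of a closed convex set, so we may fix $\epsilon$ and $p_z$. We may also assume that the number of angles is finite, since replacing a distant tail of the sequence $x_a$ by its sum changes the forces arbitrarily little. It is then enough to show that, for any real $\alpha$ and $\beta$, the sum of
$$
\Phi(x_a)=\alpha\sin x_a+\beta(1-\cos x_a)
$$
is largest at one of the points (3.3.1).

Fix the number of angles, with $x_a\in[0,2\pi]$ and $\sum_ax_a=2\pi N$. Among the maximizers choose one with the fewest angles strictly inside $(0,2\pi)$. For two such angles $x,y$,
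$$
\Phi(x)+\Phi(y)=2\beta+2\cos{x-y\over2}\left[\alpha\sin{x+y\over2}-\beta\cos{x+y\over2}\right].
\eqno(3.3.2)
$$
The factor $\cos[(x-y)/2]$ strictly decreases with $|x-y|\le2\pi$. If the bracket were not positive, we could move $x$ and $y$ apart at fixed sum, without loss, until one of them reached $0$ or $2\pi$. This contradicts our choice. So the bracket is positive, and maximality requires $x=y$. All interior angles are therefore equal, and their sum is $2\pi m$ with $m\le N$. If there are none, we are at the origin $P_{1,1}$. This proves the inclusion.

For $N=1$ sharpness is already seen in axisymmetric cores with constant $\Gamma$. There $W$ is diagonal in the angular momentum, and
$$
x_l=2\arctan{2(E_l-\epsilon)\over\Gamma}-2\arctan{2(E_{l-1}-\epsilon)\over\Gamma}~.
\eqno(3.3.3)
$$
Any polygon is approached by a suitable increasing sequence $E_l$. For example, two levels at $\pm\Gamma/(2\sqrt3)$, with all other levels far from zero, give the equilateral triangle at $T=0$. Cores approaching every $P_{n,m}$ are constructed in Sec.~4.1.

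For one branch the vertices of the allowed region are
$$
(0,0),\quad\Big(0,{2\over\pi}\Big),\quad\Big({3\sqrt3\over4\pi},{9\over4\pi}\Big),\quad\Big({2\over\pi},{2\over\pi}\Big),\quad\ldots\;\to(1,0)~.
$$
Their heights are $(n/\pi)\sin^2(\pi/n)$, which is less than $\pi/5$ for $n\ge5$. The triangle is thus the highest, and
$$
0\le c_\perp\le1~,\qquad 0\le c_\parallel\le{9\over4\pi}\approx0.716~.
\eqno(3.3.4)
$$
The viscosity $\pi\hbar C_0c_\parallel$ of a singly quantized singlet vortex is at most ${9\over4}\hbar C_0$.

For two coupled branches the highest vertex is the pentagram $P_{5,2}$. With the factor $1/2$ appropriate to $^3$He-B, the bound on the friction coefficient becomes $5(5+\sqrt5)/(16\pi)\approx0.720$. The vertex $P_{3,2}$ has $c_\perp<0$, so monotonicity forbids a reversed spectral-flow force only for a single branch.

\subsection{Quantization and Unavoidable Friction.}

We now drop the condition $V\ge0$. Choose the principal values $-\pi<x_a\le\pi$. By Eq.~(3.1.4) the Bott index
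$$
N_B={1\over2\pi}\sum_ax_a
\eqno(3.4.1)
$$
is an integer. {\it For any core, at fixed $\epsilon$ and $p_z$,}
$$
|c_\perp-N_B|\le{1\over2}\min\left\{\pi c_\parallel\,,\;(\pi c_\parallel)^{3/2}\right\}.
\eqno(3.4.2)
$$
Indeed, the function $\pi\sin^3(x/2)-x+\sin x$ vanishes at $0$ and $\pi$. Its derivative, $\sin^2(x/2)\,[(3\pi/2)\cos(x/2)-2]$, changes sign once, from plus to minus. Hence the function is nonnegative on $[0,\pi]$. With $y_a=\sin^2(x_a/2)$ this gives $|c_\perp-N_B|\le{1\over2}\sum_ay_a^{3/2}$. Eq.~(3.4.2) follows from $y_a\le1$ and $\sum_ay_a=\pi c_\parallel$. The bound linear in $c_\parallel$ survives the averaging (2.3.5), with $N_B$ replaced by its average.

The index can be found for broad and for narrow levels:
$$
N_B=N\quad\hbox{if}\quad\Gamma_{\min}>2\|V\|~;\qquad
N_B=0\quad\hbox{if}\quad\Gamma_{\max}\le\min_n|E_n-\epsilon|~.
\eqno(3.4.3)
$$
In the first case $\|Y_s\|\le4\|V\|/\Gamma_{\min}<2$, so $\|W_s-1\|<2$ and no eigenvalue of $W_s$ reaches $-1$. The sum of the principal eigenphases is then continuous in $s$. It agrees with $\int_0^sds'\Tr Y_{s'}$ modulo $2\pi$, and therefore equals it.

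In the second case $\|X^{-1}\|\le1/2$, so $\|t\|\le2/\sqrt5$ and $\|W-1\|\le2\|t\|<2$. This remains true under $\Gamma\to\zeta\Gamma$ with $0<\zeta\le1$, so $N_B$ does not depend on $\zeta$. The trace norm of $S_1-S_0=2i(X_1-i)^{-1}Q(X_0-i)^{-1}$ is at most $2\|Q\|\Tr X^{-2}$, which is proportional to $\zeta$. Hence $W\to1$ in the trace norm, and $N_B=0$.

Suppose that $N\ne0$ and that $\epsilon$ is not a level of $H$. As the overall scale of $\Gamma$ goes from $\infty$ to $0$, the index must jump from $N$ to $0$. At a jump $W$ has the eigenvalue $-1$, and there
$$
c_\parallel\ge1/\pi~.
\eqno(3.4.4)
$$
Thus in a two-dimensional system at $T=0$ the spectral flow cannot be switched off without passing through a friction of at least this size, whatever the structure of the core.

The quantization extends to a Fermi line of any shape. Let ${\cal A}_F$ be the area it encloses, and define a periodic function $\chi$ by $\partial_\theta\chi={1\over2}(\partial_\theta{\bf p}\times{\bf p})_z-{\cal A}_F/2\pi$. The smooth function
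$$
{1\over2}({\bf p}\times{\bf p}')_z-{{\cal A}_F\over2\pi}\sin(\theta-\theta')-\chi(\theta)+\chi(\theta')
$$
vanishes to second order at $\theta=\theta'$. Its modulus is therefore bounded by a constant times $|{\bf p}-{\bf p}'|^2$, and so is $1-\cos(\theta-\theta')$. Integrating with $\mu$ and using Eq.~(2.2.4), we bound both $|{\cal A}-{\cal A}_Fc_\perp|$ and $c_\parallel$ by multiples of $\tr\hat\eta$. Eq.~(3.4.2) then gives
$$
|{\cal A}-N_B{\cal A}_F|\le\kappa\,\tr\hat\eta~,
\eqno(3.4.5)
$$
where $\kappa$ depends on the Fermi line but not on $H$, $\Gamma$ or $\epsilon$.

\section{LINEAR BRANCH ON AN ARBITRARY FERMI LINE}

\subsection{Random Polygons.}

The branch considered in Refs.~\cite{KV,Makhlin} has the Hamiltonian
$$
H=\hbar\,\omega_0^{1/2}(\theta)\,(-i\partial_\theta+\nu)\,\omega_0^{1/2}(\theta)~,
\eqno(4.1.1)
$$
with smooth $\omega_0>0$. Here $\nu=1/2$ for an ordinary vortex and $\nu=0$ for a vortex with a zero mode. Put
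$$
g(\theta)={1\over\omega_0\tau}~,\qquad G=\oint g\,d\theta~,\qquad r=e^{-G/2}~,\qquad
\varphi=\oint d\theta\left({\epsilon\over\hbar\omega_0}-\nu\right).
$$
For $\phi=(\hbar\omega_0)^{1/2}\psi$, Eq.~(2.2.1) becomes
$$
\partial_\theta\phi=\left[i\left({\epsilon\over\hbar\omega_0}-\nu\right)-{g\over2}\right]\phi-ig^{1/2}a_{in}~,\qquad t\,a_{in}=-ig^{1/2}\phi~.
$$
One turn multiplies the homogeneous solution by $re^{i\varphi}$. Summing over the turns, we find for $0<\theta-\theta'<2\pi$
$$
\mu={\mu_0\over|1-re^{i\varphi}|^2}~,\qquad
\mu_0(\theta,\theta')=g(\theta)\,g(\theta')\exp\Big(-\int_{\theta'}^\theta g\Big)~.
\eqno(4.1.2)
$$
When $T$ is much larger than the level spacing, $\varphi$ is averaged out and $\mu\to\mu_0/(1-r^2)$. This is $g(\theta)$ times the kernel which solves the kinetic equation $\omega_0\partial_\theta n=-(n-n_{eq})/\tau$. Eq.~(2.3.1) then coincides with the kinetic force $\int(d\epsilon/2\pi\hbar)\oint d\theta\,g\,{\bf p}\,(n_{eq}-n)$.

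Now place points on the Fermi line at random, according to a Poisson process with density $g(\theta)$, and join consecutive points into a closed polygon $\Pi$. A side runs from $\theta'$ to $\theta$ if there are points at both ends and none in between. The density of sides is thus exactly $\mu_0$. Let ${\cal A}_\Pi$ be the oriented area of the polygon and ${\bf q}_a$ its sides. Eq.~(2.3.3) gives
$$
{\cal A}={\langle{\cal A}_\Pi\rangle\over|1-re^{i\varphi}|^2}~,\qquad
\eta_{ij}={\langle\,{1\over2}\sum_aq_{ai}q_{aj}\rangle\over|1-re^{i\varphi}|^2}~.
\eqno(4.1.3)
$$
Configurations with fewer than two points contribute zero.

The same calculation applies to a branch which closes after $m$ turns, so that $\theta$ has period $2\pi m$. This is a monotonic core with $m$ components and spectral flow $m$. Concentrate $g$ in $n$ equidistant narrow peaks, with the weight of each peak tending to infinity and the weight between them to zero. Then $r\to0$, $\Pi$ tends to the regular polygon, and the forces tend to $P_{n,m}$. We can add $N-m$ decoupled branches with narrow levels away from $\epsilon$, whose contribution tends to zero. This completes the proof of sharpness in Sec.~3.3.

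\subsection{Central Symmetry.}

Suppose that ${\bf p}(\theta+\pi)=-{\bf p}(\theta)$ and $g(\theta+\pi)=g(\theta)$, as particle-hole symmetry requires for a single branch in two dimensions. Then $\mu_0(\theta+\pi,\theta')=r\mu_0(\theta,\theta')$. Let $\int'$ denote integration over $0<\theta-\theta'<\pi$. On this range the integral of $\mu_0$ over $\theta$ is $(1-r)g(\theta')$. Therefore
$$
\begin{aligned}
|1-re^{i\varphi}|^2K_{ij}&=\int{}'\,\mu_0\,[(p'-p)_i+r(p'+p)_i]\,p'_j\\
&=(1-r)\left[\int{}'\,\mu_0\,(p'-p)_i\,p'_j+2r\oint d\theta\,g\,p_ip_j\right].
\end{aligned}
\eqno(4.2.1)
$$

Place Poisson points on one half of the Fermi line and add their antipodes. The resulting symmetric polygon has sides with $\theta-\theta'<\pi$ of density $\mu_0$, and diameters of density $rg$. The last bracket in Eq.~(4.2.1) is thus the mean of $K^\Pi_{ij}=\sum_{\rm sides}(p'-p)_i\,p'_j$. The polygon is nonempty with probability $1-r$. Denoting the average over nonempty symmetric polygons by $\langle\ldots\rangle_{s}$, we obtain
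$$
K_{ij}=R\,\langle K^\Pi_{ij}\rangle_s~,\qquad R={(1-r)^2\over|1-re^{i\varphi}|^2}\le1~.
\eqno(4.2.2)
$$
In the kinetic regime $R$ is replaced by its mean value, $\tanh(G/4)$.

If the Fermi line is convex, so is $\Pi$, and $0\le{\cal A}_\Pi\le{\cal A}_F$. Let $D_{\bf e}$ be the width of the Fermi line along a unit vector ${\bf e}$. The positive projections ${\bf q}_a\cdot{\bf e}$ add up to at most $D_{\bf e}$, and so do the moduli of the negative ones. Hence
$$
0\le{\cal A}\le R\,{\cal A}_F~,\qquad {\bf e}\cdot\hat\eta\,{\bf e}\le R\,D_{\bf e}^2~.
\eqno(4.2.3)
$$
On a circle, the central angles of one half of $\Pi$ add up to $\pi$. For $x,y\ge0$ with $x+y\le\pi$ one has $\sin^2(x/2)+\sin^2(y/2)\le\sin^2[(x+y)/2]$. The sum of $\sin^2(x_a/2)$ over one half is thus at most $1$, and
$$
c_\parallel\le{2\over\pi}\,R\le{2\over\pi}~.
\eqno(4.2.4)
$$
Diameters and rectangles give equality in the first bound.

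\subsection{$s$-Wave and $d$-Wave Vortices.}

For constant $g$, the kinetic limit of Eq.~(4.1.2) gives
$$
ic_\perp-c_\parallel=g^2\int_0^\infty dx\,e^{-gx}(e^{ix}-1)={i\over1-i\omega_0\tau}~,
$$
which is Eq.~(1.1.2). At $T=0$ both coefficients are multiplied by
$$
{1-r^2\over|1-re^{-2\pi i\nu}|^2}=
\begin{cases}
\tanh(\pi/2\omega_0\tau)~,&\nu=1/2~,\\
\coth(\pi/2\omega_0\tau)~,&\nu=0~.
\end{cases}
\eqno(4.3.1)
$$
For $\nu=1/2$ and large $\tau$ this gives $c_\perp\propto\tau^{-3}$ and $c_\parallel\propto\tau^{-2}$, so the exponent $3/2$ in Eq.~(3.4.2) cannot be improved. With a zero mode the linear friction does not vanish at large $\omega_0\tau$. It tends to $c_\parallel=2/\pi$, provided that $T\ll\hbar/\tau$.

For a superclean $d$-wave vortex, $g$ is concentrated at the four nodes. Each pair of opposite nodes is empty with probability $q=e^{-G/4}$. The symmetric polygon is a square, a diameter or empty. In the kinetic regime Eq.~(4.2.2) gives
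$$
c_\perp={2\over\pi}\,{(1-q)^2\over1+q^2}~,\qquad c_\parallel={2\over\pi}\,{1-q^2\over1+q^2}={2\over\pi}\tanh{G\over4}~.
\eqno(4.3.2)
$$
This agrees with Eq.~(17) of Ref.~\cite{KV}, where $\lambda=G/8$, $\langle\gamma_H\rangle=1-c_\perp$ and $\langle\gamma_O\rangle=c_\parallel$. Comparison with Eq.~(4.2.4) shows that this known solution is extremal. At given $G$, no centrally symmetric linear branch on a circular Fermi line has a larger friction in the kinetic regime.

On a general Fermi line with nodes at $\pm{\bf p}_1$ and $\pm{\bf p}_2$, the limit $G\to\infty$ gives the area of the parallelogram of nodes,
$$
{\cal A}=2\,|{\bf p}_1\times{\bf p}_2|~.
\eqno(4.3.3)
$$
If the Fermi line bends inward between the nodes, this exceeds ${\cal A}_F$. The spectral flow then overcompensates the Magnus force, and the net transverse force, proportional to ${\cal A}_F-{\cal A}$, changes sign. Negative curvature plays a similar role in Ong's construction for the Hall effect in normal metals \cite{Ong}.

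\section{DISCUSSION. OTHER RELAXATION MECHANISMS.}

At low temperature the flux-flow conductivities of a superconductor with an isotropic Fermi surface are $\sigma_O=(n|e|c/B)\,c_\parallel$ and $\sigma_H=(nec/B)(1-c_\perp)$, where $n$ is the electron density \cite{KV}. The region ${\cal P}_1$ can therefore be tested without knowing $\omega_0$ or $\tau$. Averages of Eq.~(1.1.2) fill only the half-disc $c_\parallel^2\le c_\perp(1-c_\perp)$. A measured point between this half-disc and the boundary of ${\cal P}_1$ is compatible with an anisotropic core or with resolved levels. A point outside ${\cal P}_1$ cannot be explained by any monotonic core coupled to the bath of Sec.~2.2.

Neither of these two conditions can simply be omitted from the upper bound on friction. Without monotonicity one can add pairs of counterpropagating branches, which increase the friction and leave $N$ unchanged. To see the role of the bath, take an axisymmetric core with a collision operator $\omega_0L$ which relaxes $\cos\theta$ and $\sin\theta$ at different rates, $\gamma_1\omega_0$ and $\gamma_2\omega_0$. Such collisions remember the direction of the momentum. The kinetic equation closes on these two harmonics, the response matrix is $(L^{-1}+\partial_\theta^{-1})^{-1}$, and
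$$
c_\parallel={\gamma_1+\gamma_2\over2(1+\gamma_1\gamma_2)}~.
\eqno(5.1)
$$
This is unbounded. Nor do our bounds cover the dissipation that arises when individual impurities shift the levels of the moving core \cite{Skvortsov,Smith}.

The bounds are sharp among the Hamiltonians of Sec.~2.1. We have not shown that a self-consistent vortex reaches the triangle or the pentagram. We have also left out the states above the gap, and with them the Iordanskii force. The treatment does allow the unequal level spacing which Grani et al.\ \cite{Grani} name as a possible source of deviations from Kopnin's theory. In their unitary gas, however, $\Delta\sim E_F$, which lies outside our assumptions.

In conclusion, the topology of the vortex governs momentogenesis even when the core levels do not overlap. The core and the bath determine how the total angle $2\pi N$ is divided among the $x_a$, while the anomaly fixes the total and thereby limits both the transverse force and the friction.

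\end{document}
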